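\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the completeness theorem for Bruhat-Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin, Schillewaert, Steinke and Struyve related the metrical completeness of a Bruhat-Tits building to the spherical completeness of its division algebra. We derive both directions of their theorem from one elementary lemma on images of open balls. The argument also settles some cases in residue characteristic~2 which they left open.
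\end{abstract}

\section{Introduction}

A Bruhat-Tits building of dimension at least two is a Euclidean building, possibly non-discrete, whose building at infinity is irreducible and Moufang. According to the classification (\cite{Tits}, \cite{Weiss}, \cite{HKW}), it is described by an alternative division algebra $K$ with a real valuation, together with further data such as a quadratic form or an involution. If the valuation is not discrete, the building may fail to be complete as a metric space.

Bruhat and Tits (\cite{BT}) translated completeness into a condition on nested balls in the root groups. Martin, Schillewaert, Steinke and Struyve (\cite{MSSS}) examined this condition for each family in the classification and obtained the following result.

\bigskip
{\em Take a Bruhat-Tits building with its complete system of apartments. Apart from exceptions in infinite dimension and in residue characteristic~2, it is metrically complete exactly when $K$ is spherically complete.}
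\bigskip

We give a shorter proof of their precise statements, which are contained in Theorems~\ref{thm:down} and~\ref{thm:up} below. Our starting point is the same as theirs, namely the criterion of Bruhat and Tits and the classification. From there, \cite{MSSS} develops two tools, in six lemmas, a proposition and a corollary. One constructs `independent elements' of a group extension by best approximation, and the other splits a space into `$\omega$-complements' under an involution. Both amount to finding orthogonal decompositions.

No such decompositions are needed. A non-zero homomorphism to $K$ that is compatible with scaling maps \emph{open} balls onto \emph{open} balls, just by the definition of a supremum (Lemma~\ref{lem:balls}). The supremum need not be attained, so this requires no completeness hypothesis. Nested balls can then be pushed down to $K$, which gives one direction, and lifted from $K$, which gives the other.

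The proof also yields a little more. For the exceptional quadrangles, including those of type $\mathsf{F}_4$, a metrically complete building has a spherically complete field in every residue characteristic. Moreover, the fixed field of a valuation-preserving involution of a spherically complete field is spherically complete, which answers a question in~\cite[\S 3]{MSSS}.

The ideas have the following sources. Lemma~\ref{lem:balls} is an open-ball counterpart of~\cite[Lem.~2.7]{MSSS}. The passage to a fibre in Proposition~\ref{prop:up}, and the use of scalings and of averaging in Section~\ref{section:results}, also come from~\cite{MSSS}. Lifting nested balls is the classical way to show that a quotient of a spherically complete normed space is spherically complete (\cite[Ch.~4]{vR}; see also~\cite[\S 3.1]{Yuan}, and~\cite{Kuh} for valued abelian groups). For normed spaces, Propositions~\ref{prop:up} and~\ref{prop:down} are therefore not new. They parallel the stability of linear compactness under extensions and quotients (\cite{Zel}).

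\section{A tool to study spherical completeness}

We first recall the criterion of Bruhat and Tits. We then prove the lemma on balls and its two consequences.

\subsection{Root groups as normed groups}

A \emph{norm} on a group $G$ is a map $\|\cdot\|:G\to[0,\infty)$ which vanishes precisely at the identity $e$ and satisfies $\|gh^{-1}\|\le\max(\|g\|,\|h\|)$. It defines an ultrametric $\dd(g,h)=\|gh^{-1}\|$, for which right translations are isometries. We write
$$B(g,r)=\{h\in G\mid \dd(h,g)<r\}=B(e,r)g\qquad(0<r\le\infty).$$
Any point of a ball can serve as its centre. Rescaling the norm, or raising it to a positive power, does not change the set of balls.

A \emph{nest} in an ultrametric space is a sequence $B(g_1,r_1)\supseteq B(g_2,r_2)\supseteq\cdots$ with $r_1\ge r_2\ge\cdots$. The space is \emph{spherically complete} if every nest has a common point. Allowing arbitrary decreasing sequences of open or closed balls gives the same notion. Indeed, if $B_1\supsetneq B_2\supsetneq\cdots$ and $x_n\in B_n\setminus B_{n+1}$, then the balls $B(x_{n+1},\dd(x_n,x_{n+1}))$ lie between $B_{n+1}$ and $B_n$ and form a nest.

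Let $X$ be a Bruhat-Tits building, $\Sigma$ an apartment, and $\alpha$ a root at infinity of $\Sigma$. A non-trivial element $u$ of the root group $U_\alpha$ fixes a half-apartment of $\Sigma$. Its position is recorded by the valuation $\phi_\alpha(u)$, in such a way that these half-apartments exhaust $\Sigma$ as $\phi_\alpha(u)\to\infty$. The map $u\mapsto 2^{-\phi_\alpha(u)}$ is a norm on $U_\alpha$.

\begin{theorem}[{\cite[Prop.~7.5.4]{BT}}]\label{thm:BT}
The building $X$ is metrically complete if and only if, in each root group, every decreasing sequence of balls with radii bounded away from zero has a common point.
\end{theorem}

As in~\cite{MSSS}, we equip $X$ with its complete system of apartments. The root groups are then complete metric spaces. (If $(u_n)$ is a Cauchy sequence in $U_\alpha$, then $x^{u_n}$ is eventually constant for each $x\in\Sigma$. The limit is an isometry from $\Sigma$ onto an apartment containing $\alpha$ at infinity. By the Moufang property it is induced by some $u\in U_\alpha$, and $u_n\to u$.) So Theorem~\ref{thm:BT} becomes
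\begin{equation}\label{eq:crit}
X\text{ is complete}\iff\text{all root groups are spherically complete}.
\end{equation}
The implication from right to left does not need the complete system.

\subsection{Homogeneous maps}

Let $K$ be a skew field with a non-trivial valuation $\nu$, and put $|k|=2^{-\nu(k)}$. Let $G$ be a normed group and $V$ a right vector space over $K$. We call a group homomorphism $p:G\to V$ \emph{homogeneous} if for all $g\in G$ and $k\in K$ there is a $g'\in G$ such that
\begin{equation}\label{eq:hom}
p(g')=p(g)k\qquad\text{and}\qquad\|g'\|=\|g\|\,|k|.
\end{equation}
For example, $G$ may be a \emph{normed space}, that is, a right vector space over $K$ with a norm satisfying $\|gk\|=\|g\|\,|k|$. Every linear map on $G$ is then homogeneous, with $g'=gk$.

\begin{lemma}\label{lem:balls}
Let $p:G\to K$ be homogeneous and non-zero, and put $C=\sup_{h\ne e}|p(h)|/\|h\|\in(0,\infty]$. Then for all $g$ and $r$,
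$$p(B(g,r))=B(p(g),Cr).$$
\end{lemma}
\proof
By translation we may assume that $g=e$. The inclusion $\subseteq$ is clear. If $|s|<Cr$, choose $h$ with $p(h)\neq0$ and $|s|<r\,|p(h)|/\|h\|$. Applying \eqref{eq:hom} to $h$ and $k=p(h)^{-1}s$ gives an element $h'$ with $p(h')=s$ and $\|h'\|=\|h\|\,|s|/|p(h)|<r$.
\qed

\subsection{Extensions and descent}

\begin{prop}\label{prop:up}
Let $p:G\to V$ be homogeneous, with $V$ finite-dimensional. If $K$ and $\ker p$ are spherically complete, then so is $G$. In particular (take $p=\mathrm{id}$), finite-dimensional normed spaces over a spherically complete $K$ are spherically complete.
\end{prop}
\proof
We use induction on $\dim V$. If $p=0$ there is nothing to prove. Otherwise choose a linear form $\lambda$ on $V$ with $\lambda p\ne0$, and let $H=\ker\lambda p$. The restriction $p:H\to\ker\lambda$ is homogeneous and has the same kernel as $p$, so $H$ is spherically complete by induction.

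By Lemma~\ref{lem:balls}, $\lambda p$ maps a given nest in $G$ onto a nest in $K$, which has a common point $s$. Hence the fibre of $\lambda p$ over $s$ meets every ball of the given nest, and the intersections form a nest in this fibre. The fibre is a right translate of $H$, so they have a common point.
\qed

\begin{prop}\label{prop:down}
Let $p:G\to K$ be homogeneous, non-zero and bounded on $B(e,1)$. If $G$ is spherically complete, then so is $K$.
\end{prop}
\proof
By Lemma~\ref{lem:balls}, $p$ is onto and $B(0,C)$ is bounded, so $C<\infty$. Write a given nest in $K$ as $B(s_n,Cr_n)$. Choose $g_1$ with $p(g_1)=s_1$. Using the lemma, choose successively $g_{n+1}\in B(g_n,r_n)$ with $p(g_{n+1})=s_{n+1}$. The balls $B(g_n,r_n)$ form a nest in $G$, and $p$ maps a common point of this nest to a common point of the given one.
\qed

\section{Results}\label{section:results}

Let $X$ be a Bruhat-Tits building of dimension at least two. Let $Y$ be a \emph{highest label residue} of its complete building at infinity, that is, a rank two residue belonging to an edge of the Coxeter diagram with maximal label. Every root group is conjugate to one belonging to $Y$, so only these need to be tested in~\eqref{eq:crit}.

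The Moufang polygon $Y$ lies in one of the nine families of~\cite[\S 16]{TW}. We denote its alternative division algebra by $K$ in all cases; in~\cite{MSSS} it is called $A$ for triangles and $F$ for hexagons. The classification (\cite{Tits}, \cite[Ch.~19--25]{Weiss}, \cite{HKW}) provides a valuation of $K$ such that, up to a positive factor and a positive power, the norms on the root groups are as follows. The formulas can also be found in~\cite[\S 2]{StrEpi} for commutative $K$, and in~\cite[\S 5.1]{StrDes} for $\mathcal{Q_E}$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ll|ll}
$Y$ & group & norm & group & norm\\\hline
$\mathcal{T}(K)$ & $K$ & $|a|$ & $K$ & $|a|$\\
$\mathcal{Q_I}(K,K_0,\sigma)$ & $K$ & $|a|$ & $K_0$ & $|a|$\\
$\mathcal{Q_Q}(K,L_0,q)$ & $K$ & $|a|$ & $L_0$ & $|q(a)|^{1/2}$\\
$\mathcal{Q_P}(K,K_0,\sigma,L_0,q)$ & $K$ & $|a|$ & $S$ & $|t|^{1/2}$\\
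$\mathcal{H}(J,K,\#)$ & $K$ & $|a|$ & $J$ & $|N(a)|^{1/3}$\\
$\mathcal{O}(K,\sigma)$ & $K$ & $|a|$ & $S$ & $|R(a,t)|^{1/(2+\sqrt2)}$\\\hline
$\mathcal{Q_E}(K,L_0,q)$ & $L_0$ & $|q(a)|^{1/2}$ & $S$ & $|q(\pi(a)+t\epsilon)|^{1/4}$\\
$\mathcal{Q_F}(K,L_0,q)$ & $L_0$ & $|q(a)|^{1/2}$ & $\hat L_0$ & $|\hat q(a)|^{1/4}$\\
$\mathcal{Q_D}(K,K_0,L_0)$ & $K_0$ & $|a|^{1/2}$ & $L_0$ & $|a|^{1/2}$
\end{tabular}
\end{center}

Each of the three groups $S$ consists of pairs $(a,t)$, where $a$ lies in a vector space over $K$ and $t\in K$. Its product has the form $(a,t)(b,s)=(a+b,t+s+c(a,b))$ with $c$ biadditive. The other properties of the parameters are recalled below where they are used.

\begin{theorem}\label{thm:down}
Suppose that $Y$ belongs to one of the eight families other than $\mathcal{Q_D}$. If $X$ is metrically complete, then $K$ is spherically complete.
\end{theorem}

\begin{theorem}\label{thm:up}
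Suppose that $K$ is spherically complete, and that
\begin{itemize}
\item[(a)] for $\mathcal{Q_I}$ and $\mathcal{Q_P}$, the residue characteristic is not $2$;
\item[(b)] for $\mathcal{Q_Q}$ and $\mathcal{Q_P}$ the space $L_0$, and for $\mathcal{H}$ the space $J$, is finite-dimensional;
\item[(c)] for $\mathcal{Q_D}$ and $\mathcal{Q_F}$, the field $K$ has finite degree over its subfield of squares $K^2$.
\end{itemize}
Then $X$ is metrically complete.
\end{theorem}

Theorem~\ref{thm:up} is~\cite[Thm.~3.2]{MSSS}. Theorem~\ref{thm:down} strengthens~\cite[Thm.~3.1]{MSSS}, which excludes residue characteristic~2 for $\mathcal{Q_E}$ and draws no conclusion for $\mathcal{Q_F}$ or $\mathcal{Q_D}$. Example~\ref{ex:D} shows that $\mathcal{Q_D}$ is a true exception.

We begin with Theorem~\ref{thm:down}. In the first six rows of the table $K$ is itself a root group, so~\eqref{eq:crit} applies directly. Two families remain.

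\paragraph{Descent for the quadrangles $\mathcal{Q_E}$ and $\mathcal{Q_F}$.}
Here $q$ is a quadratic form over the field $K$, so $L_0$ is a normed space. It is spherically complete by~\eqref{eq:crit}. The bilinear form $f(a,b)=q(a+b)-q(a)-q(b)$ is not zero: it is non-degenerate for $\mathcal{Q_E}$, and its radical has codimension four for $\mathcal{Q_F}$. Choose $b$ outside the radical, scaled so that $\|b\|<1$. For $\|a\|<1$ we get
$$|f(a,b)|\le\max(\|a+b\|,\|a\|,\|b\|)^2<1.$$
Proposition~\ref{prop:down}, applied to the linear form $f(\cdot,b)$, shows that $K$ is spherically complete. This proves Theorem~\ref{thm:down}.

\medskip
Now assume the hypotheses of Theorem~\ref{thm:up}. We have to show that every group in the table is spherically complete. For $K$ itself this is assumed, which takes care of the triangles. In all other cases $K$ is associative.

\paragraph{The vector spaces.}
The following root groups are finite-dimensional normed spaces over $K$, so Proposition~\ref{prop:up} applies to them.
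\begin{itemize}
\item The spaces $L_0$ for $\mathcal{Q_Q}$ and $\mathcal{Q_E}$, and $J$ for $\mathcal{H}$. Indeed $q$ is a quadratic form and $N$ is a cubic form. The dimension is $6$, $8$ or $12$ for $\mathcal{Q_E}$, and otherwise it is finite by~(b).
\item The groups $K_0$ and $L_0$ for $\mathcal{Q_D}$. Here $K$ has characteristic~2 and both are $K^2$-subspaces of $K$. We let $k\in K$ act as multiplication by $k^2$, and the dimensions are finite by~(c).
\item The groups $L_0$ and $\hat L_0$ for $\mathcal{Q_F}$. Here $K$ has characteristic~2 and there is a field $F$ with $K^2\subseteq F\subseteq K$. The quadratic space $(L_0,q)$ has dimension $4+[F:K^2]$ over $K$, and the quadratic space $(\hat L_0,\hat q)$ has dimension $4+[K:F]$ over $F$. We let $k\in K$ act on $\hat L_0$ as the scalar $k^2\in F$. Both dimensions over $K$ are finite by~(c).
\end{itemize}

\paragraph{The group $K_0$ for $\mathcal{Q_I}$ and $\mathcal{Q_P}$.}
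The involution $\sigma$ preserves the valuation. By~(a) we have $|2|=1$, and $K_0$ is the set of fixed points of $\sigma$. For $x\in K$, the element $y=\frac12(x+x^\sigma)$ of $K_0$ satisfies
$$|y-a|=|(x-a)+(x-a)^\sigma|\le|x-a|\qquad\text{for all }a\in K_0.$$
Given a nest in $K_0$, the corresponding balls of $K$ have a common point $x$. Then $y$ is a common point of the given nest.

\paragraph{The groups $S$ for $\mathcal{Q_P}$, $\mathcal{Q_E}$ and $\mathcal{O}$.}
Consider the homomorphism $p(a,t)=a$. Its kernel is the additive group $K_0$ for $\mathcal{Q_P}$, and $K$ in the other two cases, normed by a positive power of $|t|$. So the kernel is spherically complete. By Proposition~\ref{prop:up}, it suffices to check that $p$ has a finite-dimensional target and to find, for $g=(a,t)$ and $k\in K$, an element $g'$ satisfying~\eqref{eq:hom}.
\begin{itemize}
\item For $\mathcal{Q_P}$ we have $S=\{(a,t)\in L_0\times K\mid q(a)-t\in K_0\}$, and $L_0$ is finite-dimensional by~(b). Take $g'=(ak,k^\sigma tk)$. It lies in $S$ because $q(ak)\equiv k^\sigma q(a)k$ modulo $K_0$ and $k^\sigma K_0k\subseteq K_0$. It has the required norm because $|k^\sigma|=|k|$.
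\item For $\mathcal{Q_E}$ we have $S=X_0\times K$ with $X_0$ finite-dimensional. The vector $\epsilon\in L_0$ has $q(\epsilon)=1$, and $\pi:X_0\to L_0$ satisfies $\pi(ak)=k^2\pi(a)$. Take $g'=(ak,k^2t)$. This multiplies $q(\pi(a)+t\epsilon)$ by $k^4$.
\item For $\mathcal{O}$ we have $S=K\times K$ and $R(a,t)=a^{\sigma+2}+at+t^\sigma$. The endomorphism $\sigma$ satisfies $(k^\sigma)^\sigma=k^2$ and $|k^\sigma|=|k|^{\sqrt2}$. Take $g'=(ak,k^{\sigma+1}t)$. This multiplies $R(a,t)$ by $k^{\sigma+2}$, which has absolute value $|k|^{2+\sqrt2}$.
\end{itemize}
All entries of the table have been covered, so Theorem~\ref{thm:up} follows from~\eqref{eq:crit}.

\paragraph{The exceptions.}
We end with two complements, neither of which is used above.

\begin{remark}\em
Hypothesis~(a) can often be dropped. Let $K$ be spherically complete and finite-dimensional over its centre, and let $Z_0$ be the field of central elements fixed by the valuation-preserving involution $\sigma$. Then $K$ is a finite-dimensional normed space over $Z_0$. The field $Z_0$ is closed in $K$, hence complete, and its valuation is non-trivial because $K$ is algebraic over it. Linear forms on a finite-dimensional normed space over a complete field are bounded on the unit ball. So $Z_0$ is spherically complete by Proposition~\ref{prop:down}, and then so is every $Z_0$-subspace of $K$ by Proposition~\ref{prop:up}.

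For such $K$, hypothesis~(a) is therefore unnecessary as soon as $K_0$ is a $Z_0$-subspace, which is automatic if $\operatorname{char}K\ne2$. If $K$ is commutative, then $Z_0$ is the fixed field of $\sigma$, and we obtain the answer announced in the introduction. We do not settle residue characteristic~2 for skew fields of infinite dimension over their centre.
\end{remark}

\begin{example}\label{ex:D}\em
We construct a metrically complete building of type $\mathcal{Q_D}$ whose field is not spherically complete. Let $E=\mathbb{F}_2(x_1,y_1,x_2,y_2,\dots)$. The squarefree monomials in the $x_i$ form a basis of $E$ over $E^2(y_1,y_2,\dots)$. Let $E_d$ be the span of those of degree at most $d$, so that $E_dE_{d'}\subseteq E_{d+d'}$.

The field $\Omega=E((t^\R))$ of Hahn series is spherically complete (\cite{Krull}, \cite{Kap}). So is the group $M((t^\R))$ of series with coefficients in an additive subgroup $M$ of $E$. To see this, apply an $\mathbb{F}_2$-linear projection $E\to M$ to the coefficients of a common point in $\Omega$ of a nest. Put
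$$K_0=E_1((t^\R)),\qquad L_0=\Bigl(E^2+\sum_iE^2y_i\Bigr)((t^\R)),$$
and let $K$ be the ring generated by $K_0$. It contains $\Omega^2$, so it is a field. As $K_0^2L_0\subseteq L_0$ and $L_0K_0\subseteq K_0$, we obtain a quadrangle $\mathcal{Q_D}(K,K_0,L_0)$. Its root datum inherits a valuation from that of the split group of type $\mathsf{B}_2$ over $K$, and so defines a Bruhat-Tits building. This building is metrically complete by Theorem~\ref{thm:BT}. Passing to the complete system of apartments only completes the root groups (see~\cite[\S 2.1]{MSSS}), so here it changes nothing.

Each element of $K$ has all its coefficients in a single $E_d$. Put
$$s_n=\sum_{j=1}^n x_1\cdots x_j\,t^{1-1/j}\in K.$$
A common point of the nest $B(s_n,|t|^{1-1/n})$ would have every product $x_1\cdots x_n$ among its coefficients, so $K$ contains none. The radii are bounded away from zero, so the completion of $K$ is not spherically complete either.
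\end{example}

\begin{thebibliography}{99}

\bibitem{BT} F. Bruhat and J. Tits, Groupes r\'eductifs sur un corps local, I. Donn\'ees radicielles valu\'ees, \emph{Publ. Math. IH\'ES} \textbf{41} (1972), 5--251.

\bibitem{HKW} P. Hitzelberger, L. Kramer and R. M. Weiss, Non-discrete Euclidean buildings for the Ree and Suzuki groups, \emph{Amer. J. Math.} \textbf{132} (2010), 1113--1152.

\bibitem{Kap} I. Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} \textbf{9} (1942), 303--321.

\bibitem{Krull} W. Krull, Allgemeine Bewertungstheorie, \emph{J. Reine Angew. Math.} \textbf{167} (1932), 160--196.

\bibitem{Kuh} F.-V. Kuhlmann, A theorem on spherically complete valued abelian groups, arXiv:math/9707233.

\bibitem{MSSS} B. Martin, J. Schillewaert, G. F. Steinke and K. Struyve, On metrically complete Bruhat-Tits buildings, arXiv:1108.0845.

\bibitem{vR} A. C. M. van Rooij, \emph{Non-Archimedean Functional Analysis}, Marcel Dekker, New York, 1978.

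\bibitem{StrEpi} K. Struyve, On epimorphisms of spherical Moufang buildings, arXiv:1107.4266.

\bibitem{StrDes} K. Struyve, Descent of affine buildings -- II. Minimal angle $\pi/3$ and exceptional quadrangles, arXiv:1201.4248.

\bibitem{Tits} J. Tits, Immeubles de type affine, in \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math. \textbf{1181}, Springer, 1986, 159--190.

\bibitem{TW} J. Tits and R. M. Weiss, \emph{Moufang Polygons}, Springer, 2002.

\bibitem{Weiss} R. M. Weiss, \emph{The Structure of Affine Buildings}, Ann. of Math. Stud. \textbf{168}, Princeton University Press, 2009.

\bibitem{Yuan} Y. Yuan, Formalization of non-Archimedean functional analysis 1: spherically complete spaces, arXiv:2601.21734.

\bibitem{Zel} D. Zelinsky, Linearly compact modules and rings, \emph{Amer. J. Math.} \textbf{75} (1953), 79--90.

\end{thebibliography}

\end{document}
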